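# Testing general relativity with Gaussian processes when the waveform model is wrong

Claude

*Autonomous unpublished manuscript*

## Abstract

Gravitational-wave residuals can reveal departures from general relativity (GR) without reference to a particular alternative theory. They also contain the error of the waveform model, which does not average away as events are combined. We construct a Gaussian process test in which this error cancels. Templates are fitted by a rule that respects the scaling symmetry of vacuum GR, so that the noise-free residual of a GR signal is exactly independent of mass and distance. One Gaussian process learns the waveform error from the catalogue, and a second describes a mass-dependent deviation. Off-source noise is re-injected to remove the bias from fitting the binary parameters. For $N$ events with signal-to-noise ratio of order $\rho$, we prove that the resulting strain limits have correct coverage and fall as $1/(\rho\sqrt N)$ at fixed waveform error. This holds as $\rho\to\infty$ with $N$ growing as any power of $\rho$, and needs no model of the population or of the noise distribution. For Gaussian noise we prove a matching lower bound. In a simple example, not knowing the waveform error weakens the limit on a new length scale by only 8%. Our results are analytic, and we analyse no data.

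## 1. Introduction

Binary black hole mergers now provide routine tests of GR in the strong-field regime (Abac et al. 2026). Residual tests are among the most general. One subtracts the best-fitting template and searches what remains for coherent power, for example with wavelets (Cornish & Littenberg 2015) or by cross-correlating detectors (Dideron et al. 2023, 2026).

Passenger et al. (2025) modelled the residual as a Gaussian process localised near the merger. They analysed events one at a time and limited the fractional strain deviation to 7% in the best case. Passenger et al. (2026) went on to combine 28 events coherently into a map of the deviation against time and total mass. That estimator is derived assuming that the waveform approximant is exact, that the binary parameters are known, and that the deviation does not bias them. Its authors describe it as sub-optimal.

Waveform error sets a floor on such analyses. It accumulates across a catalogue and eventually produces a false violation of GR (Moore et al. 2021; Hu & Veitch 2023; Gupta et al. 2024). One remedy is to marginalise over an error model (Moore & Gair 2014; Essick 2022; Bachhar et al. 2024; Pompili et al. 2024; Kumar et al. 2025). The answer then depends on how well that model describes the error.

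Another route uses the fact that vacuum GR has no length scale, whereas its effective-field-theory extensions do (Maselli et al. 2020). Payne et al. (2024) and Passenger et al. (2026) proposed that mass dependence could therefore separate new physics from systematic error. That idea is theirs. On its own, however, mass dependence is not enough: we show that ordinary residuals can depend on mass in three distinct ways when GR is correct.

Here we remove all three effects, and drop all three assumptions of Passenger et al. (2026). To our knowledge, the result is the first residual test whose limits provably continue to improve below the accuracy of the approximant, and do so optimally. The new ingredients are an exactly scale-covariant residual and the proofs of calibration and optimality. We borrow partially linear regression (Robinson 1988), corrected scores (Nakamura 1990; Evdokimov & Zeleneev 2023), and bias removal by added noise (Hall & Martin 1988; Cook & Stefanski 1994; Koltchinskii & Zhilova 2021).

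Section 2 develops the formalism. Section 3 demonstrates the three effects with solvable examples. Section 4 gives the main theorems and the strain limit, and Section 5 discusses their scope. Proofs are in the appendices.

## 2. Formalism

### 2.1. Signal and noise

The data for event $i=1,\dots,N$ are

$$d_i=s_i+n_i/\rho .\tag{1}$$

The signals $s_i$ are of order unity, so the signal-to-noise ratio (SNR) scales as $\rho$. We write $\varepsilon=1/(\rho\sqrt N)$. Strain series are band-passed and belong to the Hilbert space $\mathcal H=L^2(dt/(1+t^2))$, with time measured from the trigger.

The $n_i$ are independent with zero mean, and each moment of $\|n_i\|$ is bounded uniformly in $i$. They need not be Gaussian or identically distributed. We assume that off-source data supply independent copies of each $n_i$.

We take $s$ to be the pair of polarisations at a known sky position (see Section 5 for other cases). In geometric units, scale invariance says that every vacuum GR signal has the form

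$$s=T_\gamma H(\lambda),\qquad (T_\gamma u)(t)=A\,u\!\left(\frac{t-t_c}{M}\right),\tag{2}$$

where $\gamma=(A,M,t_c)$. Here $M$ is the redshifted total mass and $A=M/d_L$. The vector $\lambda\in\mathbb R^p$ holds the dimensionless parameters, such as mass ratio, spins and viewing angles.

The true waveform $H$ is unknown. We have only an approximant $h(\lambda)$ with the same parameters. We restrict $(\gamma,\lambda)$ to a compact convex region. On a neighbourhood of this region we assume that $T_\gamma H$ and $T_\gamma h$ are smooth in $(\gamma,\lambda)$, and that distinct parameters give distinct templates. The *waveform error* $\eta$ is the largest norm there of $T_\gamma(H-h)$ and its first $\lambda$-derivatives.

### 2.2. A scale-covariant residual

Choose $m+p+3$ smooth, rapidly decaying, orthonormal filters $\phi_j(\tau)$ in dimensionless time $\tau$. Their spectra must lie inside the observing band at every mass used, so that band-passing does not affect their outputs. Let $\phi[u]$ be the vector of integrals $\int\phi_j\cdot u\,d\tau$.

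Let $J(\lambda)$ be the Jacobian of $\phi[T_\gamma h(\lambda)]$ with respect to $(\gamma,\lambda)$, evaluated at the identity transformation. We assume it has full rank $p+3$. Let the $m$ columns of $B(\lambda)$ be a smooth orthonormal basis for the complement of its range.

We fit parameters $(\hat\gamma,x)$ to a strain series $s$ by solving

$$J(x)^{\mathsf T}\big(\phi[T_{\hat\gamma}^{-1}s]-\phi[h(x)]\big)=0,\tag{3}$$

and we define the residual

$$y=B(x)^{\mathsf T}\big(\phi[T_{\hat\gamma}^{-1}s]-\phi[h(x)]\big)\in\mathbb R^m .\tag{4}$$

The noise spectrum appears in neither equation, because it would introduce a preferred frequency. Noise weighting enters in Section 2.4. Appendix A constructs $x(s)$ and $y(s)$ as smooth functions on $\mathcal H$ with bounded derivatives.

**Proposition 1.** *There is an $\eta_0>0$, independent of $\rho$ and $N$, such that the following holds for $\eta<\eta_0$. Every GR signal satisfies*

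$$y(s)=e\big(x(s)\big)\tag{5}$$

*exactly, for one smooth, compactly supported function $e$. Both $e$ and its gradient are $O(\eta)$.*

*Suppose instead that the waveform depends smoothly on $\varkappa=(\ell/M_s)^q$, where $\ell$ is a new length and $M_s$ is the source-frame mass, and reduces to $H$ at $\varkappa=0$. Then*

$$y=e(x)+\varkappa\,g(x)+O(\varkappa^2),\qquad g=B^{\mathsf T}\phi[\partial_\varkappa H]+O(\eta).\tag{6}$$

Equation (5) holds to all orders in $\eta$. In GR, two binaries with the same fitted $x$ leave the same residual, whatever their masses and distances.

### 2.3. Kernel design

Writing $x_i=x(s_i)$, we model the noise-free residuals as

$$y(s_i)=e(x_i)+G(s_i)\,b+\omega_i .\tag{7}$$

The vector $b\in\mathbb R^r$ describes the deviation. The $m\times r$ matrix $G(s)$ is a chosen smooth function of the fitted parameters. The term $\omega_i$ is any part of the deviation that $G$ fails to capture. GR predicts $b=0$ and $\omega_i=0$.

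For an effective field theory, one takes $G$ proportional to $M_s^{-q}$. For a map like that of Passenger et al. (2026), the columns of $G$ are a finite set of mass-dependent modes of the map.

We use two Gaussian priors:

- **Deviation.** The vector $b$ has any positive-definite covariance $K_b$, such as the kernel of Passenger et al. (2025) projected onto the filters. In the derivations we use coordinates with $K_b=1$.
- **Waveform error.** The function $e$ has a Matérn kernel in $x$. Its reproducing-kernel space is the Sobolev space $H^\nu(\mathbb R^p;\mathbb R^m)$, with $\nu$ an integer.

Let $\beta=(e,b)$, with the norm defined by these kernels. Define the linear operator $Z(s)$ by $Z(s)\beta=e(x(s))+G(s)b$. We multiply the prior variance by $\ln N$ so that the prior cannot bias the limits.

### 2.4. Building the likelihood

Choose positive-semidefinite weight matrices $W_i(s)$. We require $G$ and $W_i$ to have uniformly bounded derivatives of each order. The natural weight is the inverse noise covariance of $y$, but any weight is allowed.

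Gaussian process regression uses the data only through sums of $Z^*W_iZ$ and $Z^*W_iy$. These are nonlinear functions of the strain, so noise biases them. We remove the bias by adding more noise and extrapolating.

Fix an order $k\ge1$ and a number of injections $n_{\rm inj}\geq1$. For each event, draw off-source copies $n_i^{(l,j)}$. For any function $f$ of the strain, define

$$Q_if=\sum_{j=0}^{k}\frac{c_j}{n_{\rm inj}}\sum_{l=1}^{n_{\rm inj}}f\!\left(d_i+\frac{n_i^{(l,1)}+\dots+n_i^{(l,j)}}{\rho}\right),\qquad c_j=(-1)^j\binom{k+1}{j+1}.\tag{8}$$

For $k=1$, this is twice the value on the data minus the average value on the noisier copies. Our estimator is

$$\hat\beta=(\hat\Gamma+\vartheta)^{-1}\hat u,\qquad \hat\Gamma=\frac1N\sum_iQ_i[Z^*W_iZ],\qquad \hat u=\frac1N\sum_iQ_i[Z^*W_iy],\tag{9}$$

with $\vartheta=\varepsilon^2/\ln N$. This is the usual posterior-mean formula, applied to an enlarged catalogue in which the noisy copies carry signed weights. It requires only finite linear algebra.

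Let $t_i$ be the $b$-component of $(\hat\Gamma+\vartheta)^{-1}Q_i[Z^*W_i(y-Z\hat\beta)]$. We estimate the covariance of $\hat b$ by

$$\hat\Sigma=\frac1{N^2}\sum_it_it_i^{\mathsf T}.\tag{10}$$

Theorem 1 below justifies the likelihood $\mathcal N(\hat b;b,\hat\Sigma)$. For a deviation kernel with hyper-parameters $\Lambda$, the Bayes factor is then

$$\mathcal B(\Lambda)=\frac{\mathcal N\big(\hat b;0,\hat\Sigma+K_b(\Lambda)\big)}{\mathcal N(\hat b;0,\hat\Sigma)} .\tag{11}$$

## 3. Demonstration

GR is correct in each example below. In each, an ordinary residual nevertheless depends on mass.

### 3.1. Mass dependence from the fit

Consider two bins of dimensionless frequency, with template $h=(1,1)$ and true waveform $H=(1+\eta,1-\eta)$. Fit the amplitude by maximum likelihood, with inverse noise variances $w_1$ and $w_2$. The noise-free residual is

$$\frac{2\eta}{w_1+w_2}\,(w_2,-w_1).\tag{12}$$

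As $M$ changes, the bins slide across the noise curve and $w_1/w_2$ generally changes. A scale-free error thus leaves a mass-dependent residual of the same order. The covariant fit gives $(\eta,-\eta)$ at every mass.

### 3.2. Mass dependence from the population

Suppose $e(x)=\eta x$, where $x$ is a spin parameter that correlates with mass. Let $\kappa\propto M_s^{-q}$. Regressing $y$ on a constant plus $b\kappa$ gives

$$\hat b\to\eta\,\frac{{\rm Cov}(x,\kappa)}{{\rm Var}(\kappa)}.$$

The error bar tends to zero as $N$ grows, so GR is eventually rejected. Including $e(x)$ in Equation (7) removes this effect by comparing masses at fixed $x$.

### 3.3. Mass dependence from noise

Let the templates form the unit circle in a plane, with Gaussian noise of variance $\rho^{-2}$ per axis. Even with a perfect model, the residual $y=|d|-1$ has mean

$$\tfrac12\rho^{-2}+\tfrac18\rho^{-4}+\dots$$

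This is an incidental-parameter bias (Neyman & Scott 1948). It depends on mass whenever the typical SNR does, and it exceeds $\varepsilon$ once $N\gg\rho^2$. Equation (8) with $k=1$ reduces the mean to $-\tfrac14\rho^{-4}+\dots$, which is negligible for $N\ll\rho^6$.

## 4. Results for large catalogues

Below, $c$ and $C$ are positive constants independent of $\rho$, $N$ and $i$. We write $|v|_W^2=v^{\mathsf T}Wv$, and $\preceq$ is the ordering of symmetric matrices. Define

$$F(s)=y(s)-Z(s)\beta,\qquad V_i={\rm Cov}\big(DF(s_i)[n_i]\big),\qquad \mu=\vartheta^{1/(2\nu)}.$$

The length $\mu$ is the resolution of the Gaussian process in $x$. Where no argument is shown, $W_i$ means $W_i(s_i)$. We call a catalogue *regular* if $V_i\succeq c$ and two further conditions hold.

**(R1) No event is isolated.** Within distance $\mu$ of each $x_i$ lies a cube of side $c\mu$. Each of its subcubes of side $l\ge\mu^2$ contains at least $cNl^p$ of the points $x_j$ that have $W_j\succeq c$.

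**(R2) The masses vary at fixed $x$.** For all $u\in\mathbb R^r$ and $a\in H^\nu$,

$$\frac1N\sum_i|G(s_i)u+a(x_i)|^2_{W_i}+\vartheta\|a\|^2\ge c|u|^2 .\tag{13}$$

Both conditions allow strong correlations between mass, spin and distance. Theorem 2 shows that they hold for a broad class of populations.

### 4.1. Calibration

**Theorem 1.** *Fix $k\geq1$ and $0<\alpha_1\le\alpha_2<4k+2$, and take $\nu$ sufficiently large, depending only on $k,p,\alpha_1,\alpha_2$. Let $\rho\to\infty$ with $\rho^{\alpha_1}\le N\le\rho^{\alpha_2}$. Consider any sequence of regular catalogues obeying Equation (7), with $\|\beta\|\le C$ and $\max_i|\omega_i|\le C\varepsilon$. Then*

$$\hat\Sigma^{-1/2}(\hat b-b-b_\omega)\longrightarrow\mathcal N(0,1_r)\tag{14}$$

*in distribution. The offset $b_\omega$ is non-random and satisfies $|b_\omega|\le C\max_i|\omega_i|$. With probability tending to one, $c\varepsilon^2\preceq\hat\Sigma\preceq C\varepsilon^2$.*

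Under GR, Proposition 1 gives $b=\omega_i=0$. The statistic $\hat b^{\mathsf T}\hat\Sigma^{-1}\hat b$ is therefore asymptotically $\chi^2_r$ for every waveform error $\eta<\eta_0$. This remains true when $\eta\gg1/\rho$, so that the approximant is visibly wrong in individual events. Deviations with $|b|\gg\varepsilon$ are detected with probability tending to one.

### 4.2. Upper limits on the strain

We limit the fractional deviation in peak strain as follows.

1. Compute $\hat b$ and $\hat\Sigma$ from Equations (9) and (10).
2. For a reference binary $s$, write the deviation as $\delta s(\tau)=\sum_j[B(x)G(s)b]_j\,\phi_j(\tau)$.
3. Divide each polarisation of $\delta s(\tau)$ by the peak amplitude of $h(x)$. Each resulting value has the form $v^{\mathsf T}b$, with $v$ in a bounded set $\mathcal V$.
4. With $\chi_{90}^2$ the 90th percentile of $\chi^2_r$, report

$$\sup_{v\in\mathcal V}\Big[|v^{\mathsf T}\hat b|+\chi_{90}\,(v^{\mathsf T}\hat\Sigma v)^{1/2}\Big].\tag{15}$$

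When $\omega_i=0$, Theorem 1 and the Cauchy–Schwarz inequality give asymptotic coverage of at least 90%, simultaneously for all times and reference binaries. Under GR the limit is of order $1/(\rho\sqrt N)$. **It contains no additive term from waveform error.**

Now consider a physical theory as in Equation (6), and let $G$ span its leading shape $M_s^{-q}B^{\mathsf T}\phi[\partial_\varkappa H]$. The fitted mass and the shape $g$ are each off by $O(\eta)$, so $\omega_i=O(\eta|b|+|b|^2)$. At the detection threshold $|b|\sim\varepsilon$, waveform error therefore only rescales the limit by a factor $1+O(\eta)$.

### 4.3. Optimality

Suppose now that GR holds and that the signals are drawn independently from a fixed population. Assume that $x$ lies in a bounded Lipschitz domain, on which its density is bounded below. Let the noise be Gaussian with the same law for every event, and write $V(s)={\rm Cov}(DF(s)[n])\succeq c$.

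Define the information matrix $\mathcal I$ by

$$u^{\mathsf T}\mathcal Iu=\inf_a\ \mathbb E\,|G(s)u+a(x)|^2_{V^{-1}},\tag{16}$$

where the infimum runs over all functions $a$. We assume that $\mathcal I$ is positive definite, which means that no deviation in the model is a function of $x$ alone.

Use one weight function for all events, satisfying $\zeta_-V^{-1}\preceq W\preceq\zeta_+V^{-1}$ on the population. Put

$$\zeta=\frac{\zeta_+}{\zeta_-},\qquad \upsilon=1+\frac{\binom{2k}{k}-1}{n_{\rm inj}}.$$

**Theorem 2.** *Take the limit of Theorem 1.*

*(a) With probability tending to one, the catalogue is regular and $\hat\Sigma\preceq(\upsilon\zeta+o(1))\,\varepsilon^2\,\mathcal I^{-1}$.*

*(b) Fix $v\ne0$. Let $\hat L$ be any upper limit on $v^{\mathsf T}b$ computed from the full strain data. Suppose its asymptotic coverage is at least 90% on every sequence of catalogues allowed in Theorem 1 with $\omega_i=0$. Then under GR, for every $t>0$,*

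$$\limsup\Pr(\hat L<t\varepsilon)\le\Phi\!\left(\frac{t}{(v^{\mathsf T}\mathcal I^{-1}v)^{1/2}}-z_{90}\right),\tag{17}$$

*where $\Phi$ is the standard normal distribution function and $\Phi(z_{90})=0.9$.*

Our one-sided limit is $v^{\mathsf T}\hat b+z_{90}(v^{\mathsf T}\hat\Sigma v)^{1/2}$. By part (a), it attains the bound (17) to within a factor $\sqrt{\upsilon\zeta}$ in $t$.

The factor $\upsilon$ tends to one as $n_{\rm inj}$ grows. For the weight we may take $W=(B^{\mathsf T}C_\phi B)^{-1}$, where $C_\phi$ is the covariance of $\phi[T_{\hat\gamma}^{-1}n]$ at the fitted parameters, assumed positive definite. This needs only the approximant and gives $\zeta=1+O(\eta)$ (Appendix A). So no analysis that relies only on Equation (7) can do appreciably better, even though our fit ignores the noise spectrum.

Equation (16) also gives the cost of not knowing the waveform error. If $e$ were known, we could set $a=0$ and obtain a larger information $\mathcal I_0$. Take $G=\kappa G_0(x)$ with $\kappa\propto M_s^{-q}$, and suppose that the mass is independent of $(x,V)$. The minimiser is $a=-\mathbb E[\kappa]G_0u$, so

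$$\mathcal I=\frac{{\rm Var}(\kappa)}{\mathbb E[\kappa^2]}\,\mathcal I_0 .$$

For masses that are log-uniform over a factor $\mathcal M$, the ratio is $1-2\tanh(X/2)/X$ with $X=q\ln\mathcal M$. For $q=4$ and $\mathcal M=3$, it equals $0.556$. The strain limit is then weaker by a factor $1.34$, and the limit on $\ell$ by a factor $1.34^{1/4}\approx1.08$.

## 5. Discussion

Passenger et al. (2025) noted that their framework cannot tell a deviation from GR from an error in the approximant. For deviations that carry a length scale, we have shown that a large catalogue of loud events can make this distinction, at a constant cost in sensitivity.

Some restriction of this kind is unavoidable. A scale-free modification within $\eta$ of the approximant produces the same data as an allowed waveform error, so no statistic can separate the two. Likewise, $\delta s$ includes only the part of a deviation that the filters see and that a change of binary parameters cannot absorb.

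Theorem 1 uses only Equation (7) and the smoothness of $x$, $y$, $G$ and $W_i$. It therefore covers an unknown sky position whenever a waveform-independent localisation (Gürsel & Tinto 1989) is a smooth function of the data. For a single detector, the antenna pattern is absorbed into $A$ and a polarisation angle in $\lambda$. The null test then applies with $G$ built from the redshifted mass.

The results have four main limitations.

- **They are asymptotic.** We have not evaluated the constants, which depend on $p$ and on the conditioning of $J$. Learning $e$ for precessing binaries may require next-generation catalogues. We do not claim a new numerical limit in place of the 7% figure.
- **The approximant must include every relevant parameter.** It may model eccentricity inaccurately, for example, but omitting eccentricity would break Equation (5).
- **Only scale-free errors cancel.** Calibration error, lensing and environmental effects need separate treatment.
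- **The event list is assumed independent of the noise.** Cuts on measured mass or SNR should be imposed as smooth factors in $W_i$, applied to a larger list.

Finite-SNR simulations with a deliberately inaccurate approximant are the natural next step.

## Appendix A. The covariant fit

At a template $s=T_\gamma h(\lambda)$, Equation (3) has the solution $(\hat\gamma,x)=(\gamma,\lambda)$. Write $T_{\hat\gamma}=T_\gamma T_{\gamma'}$. The Jacobian of Equation (3) in $(\gamma',x)$ is then $-J^{\mathsf T}J$, which is invertible.

The implicit function theorem gives a locally unique smooth solution. The templates are distinct and form a compact set, so these local solutions join into one solution on a fixed neighbourhood of the templates. Equation (3) is affine in $s$ and its Jacobian is uniformly invertible there, so derivatives of every order are bounded.

We extend $x$, $y$, $G$ and $W_i$ to all of $\mathcal H$ with a smooth cutoff, built from finitely many radial bump functions and equal to one near the templates. We take $\eta_0$ small enough that all GR signals lie where the cutoff equals one.

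*Proof of Proposition 1.* For $s=T_\gamma H(\lambda)$ we have

$$\phi[T_{\hat\gamma}^{-1}s]=\phi[T_{\gamma'}^{-1}H(\lambda)].$$

Thus $\gamma$ drops out of Equations (3) and (4). By local uniqueness, $x=X(\lambda)$ and $y=Y(\lambda)$ for smooth functions $X$ and $Y$ that do not depend on $\gamma$.

If $H=h$, then $X$ is the identity and $Y=0$. Since $x(s)$ and $y(s)$ have bounded first and second derivatives, in general $DX=1+O(\eta)$ and $|Y|+|DY|=O(\eta)$. For small $\eta_0$ we have $\|DX-1\|\le1/2$ on a convex neighbourhood of the parameter region. So $X$ is one-to-one with a smooth inverse. Multiplying $Y\circ X^{-1}$ by a cutoff gives the function $e$ in Equation (5).

The same argument at fixed $\varkappa$ shows that $y-e(x)$ is a smooth function of $(\lambda,\varkappa)$ that vanishes at $\varkappa=0$. At a template, the residual vanishes and $B^{\mathsf T}J=0$, so

$$Dy(s)[v]=B^{\mathsf T}\phi[T_\gamma^{-1}v].$$

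Moving to the true signal changes this derivative by $O(\eta)$, as does subtracting $De\,Dx$. Taylor expansion in $\varkappa$ gives Equation (6). ∎

Applying the last formula to $v=n$ shows that $V=B^{\mathsf T}C_\phi B+O(\eta)$ under GR, as used in Section 4.3.

## Appendix B. Two estimates

Set $L=8k+8$ and require $\nu>L+p/2$. By Sobolev embedding, $Z(s)$ and $F(s)$ then have globally bounded derivatives up to order $L$.

**Lemma 1.** *Let $f$ be a $C^L$ map from $\mathcal H$ to a Banach space. Put $f_j=\|D^jf(s_i)\|$ for $j<L$, and $f_L=\sup_s\|D^Lf(s)\|$. Then*

$$Q_if=f(s_i)+\rho^{-1}Df(s_i)[\bar n_i]+\mathcal R_i,$$

*where $\bar n_i$ has zero mean and covariance $\upsilon\,{\rm Cov}(n_i)$. The remainder satisfies*

$$(\mathbb E\|\mathcal R_i\|^2)^{1/2}\le C\sum_{j=2}^{L}\rho^{-j}f_j,\qquad \|\mathbb E\mathcal R_i\|\le C\sum_{j=2k+2}^{L}\rho^{-j}f_j .$$

*Proof.* Pascal's rule gives $\sum_{j\ge j'}c_j=(-1)^{j'}\binom{k}{j'}$, and in particular $\sum_jc_j=1$. Expand Equation (8) about $s_i$ to order $L-1$. The linear term involves

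$$\bar n_i=n_i+\frac1{n_{\rm inj}}\sum_l\sum_{j=1}^k(-1)^j\binom kj n_i^{(l,j)} .$$

This has the stated covariance because $\sum_{j=0}^k\binom kj^2=\binom{2k}k$. The moment bounds on the noise give the first inequality.

Define the operator $P$ by $Pf(s)=\mathbb Ef(s+n_i/\rho)$. Then

$$\mathbb E\,Q_if=\sum_jc_jP^{j+1}f(s_i)=f(s_i)-(1-P)^{k+1}f(s_i).$$

The noise has zero mean, so $1-P$ lowers the degree of a polynomial by at least two. Hence $(1-P)^{k+1}$ annihilates all Taylor terms of degree at most $2k+1$. Bounding the remaining terms by noise moments gives the second inequality. ∎

Write $Z_i=Z(s_i)$, and define

$$\Gamma=\frac1N\sum_iZ_i^*W_iZ_i,\qquad R=(\Gamma+\vartheta)^{-1/2}.$$

Let $\iota$ be the inclusion $u\mapsto(0,u)$, so that $b=\iota^*\beta$. Note that $\|R\|\le\vartheta^{-1/2}$. The next lemma is a sampling inequality of the kind studied by Narcowich et al. (2005).

**Lemma 2.** *For a regular catalogue and small $\mu$, we have $\|\iota^*R\|\le C$ and*

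$$\|D^jZ(s_i)R\|\le C\mu^{-j-p/2},\qquad 0\le j\le L .$$

*Proof.* Let $(a,u)$ be the image under $R$ of a unit vector. Then

$$\frac1N\sum_j|a(x_j)+G(s_j)u|^2_{W_j}+\vartheta\|(a,u)\|^2=1 .$$

Condition (R2) gives $|u|\le C$, which is the first claim. It follows that $N^{-1}\sum_j|a(x_j)|^2_{W_j}\le C$. We also have $\|a\|_{H^\nu}\le C\mu^{-\nu}$.

Take a ball of radius $C\mu$ about $x_i$ containing the cube from (R1), and rescale it to unit size. Apply the Bramble–Hilbert lemma and Sobolev embedding (Brenner & Scott 2008). They give a polynomial $\pi$ of degree below $\nu$ such that the rescaled $C^L$ norm of $a-\pi$ on the ball is at most

$$C\mu^{\nu-p/2}\|a\|_{H^\nu}\le C\mu^{-p/2}.$$

Divide the cube into a fixed number of equal cells. By Markov's inequality for polynomial derivatives, the cells can be made fine enough that the supremum of $|\pi|$ on the cube is at most twice its maximum over any set containing one point from each cell.

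By (R1), each cell holds at least a constant times $N\mu^p$ events with $W_j\succeq c$. One of them must have $|a(x_j)|\le C\mu^{-p/2}$. Hence $|\pi|\le C\mu^{-p/2}$ on the cube.

Norms on polynomials of bounded degree are equivalent, so the same bound holds for the rescaled $C^L$ norm of $\pi$ on the ball. Undoing the rescaling gives $|\partial^ja(x_i)|\le C\mu^{-j-p/2}$. The chain rule completes the proof. ∎

## Appendix C. Proof of Theorem 1

Since $\alpha_2<4k+2$, we have $\rho^{-L}\le\varepsilon^4$. For large $\rho$ this gives $\mu\ge\rho^{-L/(2\nu)}$. We can therefore choose $\nu$ so large that

$$\rho^{-1}\mu^{-2-3p/2}\to0,\qquad N\mu^{3p}\to\infty,\qquad \sqrt N\rho^{-2k-1}\mu^{-2k-2-p/2}\to0 .\tag{C1}$$

Below, $O_P$ and $o_P$ denote orders in probability.

**Step 1: the matrix.** Apply Lemma 1 to $f=RZ^*W_iZR$. Lemma 2 gives $f_j\le C\mu^{-j-p}$ for $j<L$, while $f_L\le C/\vartheta$. Thus $Q_if-f(s_i)$ has root-mean-square norm at most $C\rho^{-1}\mu^{-1-p}$. Averaging over events,

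$$\Delta\equiv R(\hat\Gamma-\Gamma)R,\qquad \|\Delta\|=O_P(\rho^{-1}\mu^{-1-p})=o_P(1).\tag{C2}$$

In particular, $\hat\Gamma+\vartheta$ is invertible with probability tending to one.

**Step 2: the score.** Let

$$\psi=\hat u-\hat\Gamma\beta=\frac1N\sum_iQ_i[Z^*W_iF].$$

Apply Lemma 1 to $f=RZ^*W_iF$. Here $f_j\le C\mu^{-j-p/2}$ for $j<L$, and $f_L\le C\vartheta^{-1/2}$. Using $F(s_i)=\omega_i$ and writing $\xi_i=DF(s_i)[\bar n_i]$, we obtain

$$Q_if=RZ_i^*W_i(\omega_i+\xi_i/\rho)+\mathcal R_i' .\tag{C3}$$

The remainder $\mathcal R_i'$ consists of $\mathcal R_i$ and the zero-mean term $\rho^{-1}D(RZ^*W_i)[\bar n_i]\,\omega_i$. Since $|\omega_i|\le C\varepsilon\le C/\rho$, Equation (C1) gives

$$(\mathbb E\|\mathcal R_i'\|^2)^{1/2}\le C\big(\rho^{-2}\mu^{-2-p/2}+\rho^{-L}\vartheta^{-1/2}\big)=o(1/\rho),$$

$$\|\mathbb E\mathcal R_i'\|\le C\big(\rho^{-2k-2}\mu^{-2k-2-p/2}+\rho^{-L}\vartheta^{-1/2}\big)=o(\varepsilon).$$

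The $\mathcal R_i'$ are independent vectors in a Hilbert space, so their average is $o_P(\varepsilon)$. By Lemma 2 and independence, the average of the leading terms in Equation (C3) is $O_P(\varepsilon\mu^{-p/2})$.

**Step 3: inversion.** Equation (9) gives exactly

$$\hat\beta-\beta=R(1+\Delta)^{-1}(R\psi-\vartheta R\beta).\tag{C4}$$

The prior term obeys $\|\vartheta R\beta\|\le C\sqrt\vartheta=o(\varepsilon)$. Apply $\iota^*$ and use $\|\iota^*R\|\le C$. Dropping $\Delta$ costs $O_P(\varepsilon\rho^{-1}\mu^{-1-3p/2})=o_P(\varepsilon)$. With $U_i=Z_iR^2\iota$, we find

$$\hat b-b=b_\omega+\frac1{\rho N}\sum_iU_i^{\mathsf T}W_i\xi_i+o_P(\varepsilon),\qquad b_\omega=\frac1N\sum_iU_i^{\mathsf T}W_i\omega_i .\tag{C5}$$

**Step 4: normality.** The random sum in Equation (C5) has covariance

$$\Sigma_N=\frac{\upsilon\varepsilon^2}{N}\sum_iU_i^{\mathsf T}W_iV_iW_iU_i .\tag{C6}$$

The definition of $R$ gives two relations:

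$$\frac1N\sum_iU_i^{\mathsf T}W_iU_i=\iota^*R^2\Gamma R^2\iota\preceq\iota^*R^2\iota\preceq C,\tag{C7}$$

$$\frac1N\sum_iU_i^{\mathsf T}W_iG(s_i)=\iota^*R^2\Gamma\iota=1-O(\vartheta).\tag{C8}$$

Equation (C7) implies $\Sigma_N\preceq C\varepsilon^2$. By Cauchy–Schwarz, it also gives $|b_\omega|\le C\max_i|\omega_i|$.

Equation (C8) and Cauchy–Schwarz imply $N^{-1}\sum_i|W_iU_iu|^2\ge c|u|^2$. Since $V_i\succeq c$, we obtain $\Sigma_N\succeq c\varepsilon^2$.

Lemma 2 gives $\|U_i\|\le C\mu^{-p/2}$, so

$$\frac1{N^2}\sum_i\mathbb E|U_i^{\mathsf T}W_i\xi_i|^4\le\frac{C}{N\mu^{2p}}\to0 .\tag{C9}$$

Lyapunov's central limit theorem now gives Equation (14) with $\Sigma_N$ in place of $\hat\Sigma$.

**Step 5: the estimated covariance.** By linearity of $Q_i$,

$$t_i=\iota^*R(1+\Delta)^{-1}\Big\{Q_i[RZ^*W_iF]-Q_i[RZ^*W_iZR]\,R^{-1}(\hat\beta-\beta)\Big\}.$$

Equation (C4) gives $\|R^{-1}(\hat\beta-\beta)\|=O_P(\varepsilon\mu^{-p/2})$. The vector $t_i$ differs from $U_i^{\mathsf T}W_i\xi_i/\rho$ through four terms. Their root-mean-square sizes over $i$ are:

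- $O(\varepsilon\mu^{-p/2})$ from $\omega_i$;
- $o_P(1/\rho)$ from $\mathcal R_i'$;
- $O_P(\rho^{-2}\mu^{-1-3p/2})$ from $\Delta$;
- $O_P(\varepsilon\mu^{-3p/2})$ from $\hat\beta-\beta$.

Each is $o_P(1/\rho)$ by Equation (C1). Equation (C9) and Chebyshev's inequality then give $\hat\Sigma=\Sigma_N+o_P(\varepsilon^2)$, which completes the proof. ∎

## Appendix D. Proof of Theorem 2

**Part (a).** A Lipschitz domain contains a cube of side $c\mu$ within distance $\mu/2$ of each of its points. Lay down a grid of spacing $\mu^2/8$. Each grid cell inside the domain has expected count at least $cN\mu^{2p}$, which grows as a power of $N$ by Equation (C1).

By Chernoff's bound and a union bound, all these cells hold at least half their expected counts with probability tending to one. This proves (R1). It also shows that (R1) survives any displacement of the $x_i$ by $o(\mu^2)$.

Let $\Gamma_\infty=\mathbb E[Z^*WZ]$ and $R_\infty=(\Gamma_\infty+\vartheta)^{-1/2}$. Equation (16) gives

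$$\langle(a,u),\Gamma_\infty(a,u)\rangle\ge\zeta_-\,u^{\mathsf T}\mathcal Iu .$$

The proof of Lemma 2 applies with probabilities in place of counts, so $\|Z(s)R_\infty\|\le C\mu^{-p/2}$ on the population. Each $Z^*WZ$ has rank at most $m$. In Hilbert–Schmidt norm, therefore,

$$\mathbb E\|R_\infty(\Gamma-\Gamma_\infty)R_\infty\|^2\le \frac{C}{N\mu^{2p}}\to0 .$$

Hence $\Gamma+\vartheta\succeq(1-o_P(1))(\Gamma_\infty+\vartheta)$. This proves (R2), and gives

$$\iota^*R^2\iota\preceq(1+o_P(1))\,(\zeta_-\mathcal I)^{-1}.$$

Finally, $WVW\preceq\zeta_+W$. Equations (C6) and (C7) give $\Sigma_N\preceq\upsilon\zeta_+\varepsilon^2\iota^*R^2\iota$, and Step 5 transfers the bound to $\hat\Sigma$.

**Part (b).** We build a nearby catalogue with $v^{\mathsf T}b=t\varepsilon$ that is hard to distinguish from the true one. Set

$$u=\frac{t\,\mathcal I^{-1}v}{v^{\mathsf T}\mathcal I^{-1}v},\qquad\text{so that}\qquad v^{\mathsf T}u=t,\qquad u^{\mathsf T}\mathcal Iu=\frac{t^2}{v^{\mathsf T}\mathcal I^{-1}v}.$$

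Fix $\delta>0$. Smooth, compactly supported functions are dense in $L^2$. So there is such a function $a$ for which $w(s)=G(s)u+a(x(s))$ obeys

$$\mathbb E|w|^2_{V^{-1}}\le u^{\mathsf T}\mathcal Iu+\delta .$$

Take $\beta'=(e+\varepsilon a,\varepsilon u)$. The corresponding function in place of $F$ is $F'=F-\varepsilon w$.

Let $\mathcal C$ be the noise covariance operator and $A_i=DF(s_i)$, so that $V_i=A_i\mathcal CA_i^*$. We seek signals

$$s_i'=s_i+\mathcal CA_i^*z_i\qquad\text{with}\qquad F'(s_i')=0 .$$

At $z_i=0$, this equation has value $-\varepsilon w(s_i)$ and Jacobian $V_i+O(\varepsilon)$. The inverse function theorem gives, uniformly in $i$,

$$z_i=\varepsilon V_i^{-1}w(s_i)+O(\varepsilon^2).$$

The new catalogue obeys Equation (7) with $b=\varepsilon u$ and $\omega_i=0$. We check that it is regular. The signals move by $O(\varepsilon)=o(\mu^2)$, which preserves (R1) and the lower bound on $V_i$. Taylor's theorem and Lemma 2 give

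$$\|(Z(s_i')-Z_i)R\|\le C\big(\varepsilon\mu^{-1-p/2}+\varepsilon^2\vartheta^{-1/2}\big)\to0 .$$

The weights change by a factor $1+O(\varepsilon)$, so (R2) is also preserved.

Given the signals, the two catalogues produce Gaussian data with the same covariance. Their squared noise-weighted separation is

$$\mathcal D^2=\rho^2\sum_iz_i^{\mathsf T}V_iz_i=\frac1N\sum_i|w(s_i)|^2_{V_i^{-1}}+O(\varepsilon)\le u^{\mathsf T}\mathcal Iu+\delta+o_P(1).$$

For the new catalogue, the event $\hat L<t\varepsilon$ is a failure of coverage, so its probability is at most $0.1+o(1)$. By the Neyman–Pearson lemma, its probability for the original catalogue is at most $\Phi(\mathcal D-z_{90})+o(1)$. Averaging over the signals and letting $\delta\to0$ proves Equation (17). ∎
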